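\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{A short proof of a theorem of Eichmair, Miao, and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a simpler proof of the extension, due to Eichmair, Miao, and Wang \cite{EMW}, of the Shi--Tam inequality to star-shaped hypersurfaces of positive mean and scalar curvature. The equality case is included. An explicit function, whose level sets are eventually round spheres, replaces the curvature flow of Gerhardt and Urbas. Along these level sets we build an extension that conserves the Brown--York mass. A violation of the integral inequality then becomes a pointwise violation on a sphere of finite radius, which is excluded by gluing in a flat torus. The equality case follows from a first variation and an integral formula of Herglotz.
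\end{abstract}


\maketitle

\section{Introduction and statement of results}

Shi and Tam \cite{ShiTam} bounded the total boundary mean curvature of a compact spin manifold of non-negative scalar curvature whose boundary components are isometric to strictly convex Euclidean hypersurfaces. Eichmair, Miao, and Wang \cite[Theorem 2]{EMW} weakened both the convexity and the spin hypothesis:

\begin{theorem} {\rm (Eichmair--Miao--Wang)} \label{thm:main}
Let $(\Omega,g)$ be a compact connected Riemannian manifold of dimension $n\ge3$ with $R(g)\ge0$ and mean convex boundary. If $n>7$, assume that $\Omega$ is spin. Suppose that each component $\Sigma_i$ of $\partial\Omega$ has positive scalar curvature and is isometric to a mean convex star-shaped hypersurface $\hat\Sigma_i\subset\R^n$. Then the mean curvatures $H$ of $\Sigma_i$ and $\hat H$ of $\hat\Sigma_i$ satisfy
\begin{equation}\label{eq:main}
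\int_{\Sigma_i}H\,d\sigma\le\int_{\hat\Sigma_i}\hat H\,d\hat\sigma
\end{equation}
for each $i$. Equality occurs for some $i$ exactly when $(\Omega,g)$ is isometric to a domain in $\R^n$.
\end{theorem}

\noindent Mean curvature is the trace of the second fundamental form with respect to the outward normal $\nu$. It is positive for the boundary of a ball, and \emph{mean convex} means $H>0$. As in \cite{Gerhardt, Urbas}, a \emph{star-shaped} hypersurface is a smooth radial graph over a sphere. We center this sphere at the origin, so that $\langle x,\nu\rangle>0$.

The proof in \cite{EMW} runs as follows. The fully nonlinear $\frac HR$-flow, which converges by theorems of Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}, carries $\hat\Sigma_i$ to a convex hypersurface. A scalar flat metric is built along the flow and continued by the asymptotically flat extension of \cite{ShiTam}, in which the Brown--York mass decreases to the ADM mass. The positive mass theorem with corners then gives \eqref{eq:main}. Without a spin structure, the equality case is treated with area minimizing hypersurfaces, mixed boundary value problems, and Reilly's formula. One can now appeal instead to the rigidity theorem of McFeron and Sz\'ekelyhidi \cite{MS}, which rests on Ricci flow from singular metrics. For attempts to avoid extensions altogether, and their limitations, see \cite{MondalYau}.

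We keep the idea, due to Bartnik \cite{Bartnik} and Shi--Tam, of extending $\Omega$ by changing the lapse of a Euclidean foliation, and we simplify the argument around it in three ways. First, a suitable foliation can be written down using linear algebra.

\begin{proposition}\label{prop:foliation}
Let $\hat\Sigma\subset\R^n$ be star-shaped with positive mean and scalar curvature, and let $E$ be its closed exterior. There is a diffeomorphism $F:\hat\Sigma\times[0,\infty)\to E$, with $F(\cdot,0)$ the inclusion, such that
\begin{enumerate}
\item every leaf $F(\hat\Sigma,t)$ has positive mean and scalar curvature;
\item $\partial_tF=\eta\nu$, where $\eta>0$ and $\nu$ is the outward unit normal of the leaf;
\item $F(\hat\Sigma,t)$ is the sphere $\{|x|=t\}$ for all large $t$.
\end{enumerate}
\end{proposition}

Second, we do not ask the extension to be scalar flat. We choose it so that the Brown--York integrand obeys a conservation law, which on the round leaves is a heat equation in divergence form. If the integral is negative, then so is the integrand after a finite time. At that point we close up the manifold with a flat torus, as Lohkamp \cite{Lohkamp} did in his reduction of the positive mass theorem. We therefore need neither an asymptotic expansion nor the ADM mass.

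Third, equality in \eqref{eq:main} forces $g$ to be Ricci flat, by a short variational argument. For Ricci flat metrics one integration by parts gives the \emph{opposite} of \eqref{eq:main}, with equality only if the two second fundamental forms agree. This yields both directions of the equality statement.

Besides textbook elliptic and parabolic theory and the Bishop--Gromov theorem, we use two standard results. They take the place of the positive mass theorem with corners.

\begin{theorem} {\rm (Schoen--Yau \cite{SYstructure}, Gromov--Lawson \cite{GL})} \label{thm:torus}
Let $X$ be a closed connected oriented manifold of dimension $n\ge3$, spin if $n>7$. Then $T^n\#X$ carries no metric of positive scalar curvature.
\end{theorem}

\begin{theorem} {\rm (\cite[Theorem 4.11]{BH}, \cite[Theorem A]{RW}; cf.\ \cite{GL, Miao})} \label{thm:gluing}
Let two compact Riemannian manifolds of positive scalar curvature be glued by an isometry along some of their boundary components. If the sum of the two outward mean curvatures is positive there, then the metric can be changed in an arbitrarily small neighborhood of these components to a smooth metric of positive scalar curvature.
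\end{theorem}

An input as deep as Theorem \ref{thm:torus} has to appear in any proof. Indeed, Theorem \ref{thm:main} implies that a metric with $R\ge0$ which is Euclidean outside a compact set is flat, and the positive mass theorem reduces to this statement \cite{Lohkamp}.

Section \ref{sec:extension} constructs the extension, Section \ref{sec:inequality} proves \eqref{eq:main}, and Section \ref{sec:equality} treats equality. Proposition \ref{prop:foliation} is proved in Section \ref{sec:foliation}, which does not depend on the other sections.

\section{A quasi-spherical construction that conserves the Brown--York mass}\label{sec:extension}

Let $\hat\Sigma$ and $F$ be as in Proposition \ref{prop:foliation}. The Euclidean metric pulls back to $\eta^2dt^2+g_t$ on $\hat\Sigma\times[0,\infty)$. Write $R_t>0$, $\Delta$, and $d\sigma_t$ for the scalar curvature, Laplacian, and volume form of $g_t$. For a positive function $u$, set
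\[
g_u=u^2dt^2+g_t .
\]
In this metric the leaves have second fundamental form $A_u=\frac1{2u}\partial_tg_t$ and mean curvature $H_u=H_1/u$, where $H_1=\eta H_\eta>0$. The variation formulas and the Gauss equation read
\begin{gather*}
\partial_t\,d\sigma_t=uH_u\,d\sigma_t,\qquad
\partial_tH_u=-\Delta u-u\big(|A_u|^2+\Ric_{g_u}(\nu,\nu)\big),\\
2\Ric_{g_u}(\nu,\nu)=R(g_u)-R_t+H_u^2-|A_u|^2 .
\end{gather*}
Since $g_\eta$ is flat and $A_u=(\eta/u)A_\eta$, we also have $H_u^2-|A_u|^2=(\eta/u)^2R_t$. Together these identities give
\begin{equation}\label{eq:identity}
\partial_t(H_u\,d\sigma_t)=\Big[-\Delta u+\eta R_t+\frac u2\Big(R_t\big(1-\tfrac\eta u\big)^2-R(g_u)\Big)\Big]d\sigma_t .
\end{equation}
In \cite{ShiTam, EMW} one sets $R(g_u)=0$, and the square is responsible for the monotonicity of the Brown--York mass. We let the scalar curvature absorb the square.

\begin{proposition}[cf.\ \cite{Bartnik, SmithWeinstein, ShiTam, EMW}]\label{prop:existence}
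Every smooth positive function $u_0$ on $\hat\Sigma\times\{0\}$ extends to a smooth positive function $u$ on $\hat\Sigma\times[0,\infty)$ such that $R(g_u)\ge0$ and
\begin{equation}\label{eq:conservation}
\partial_t\big((H_u-H_\eta)\,d\sigma_t\big)=-\Delta(u-\eta)\,d\sigma_t .
\end{equation}
In particular, $\int(H_u-H_\eta)\,d\sigma_t$ does not depend on $t$.
\end{proposition}

\begin{proof}
Consider the equation
\begin{equation}\label{eq:flow}
\partial_t(H_u\,d\sigma_t)=(-\Delta u+\eta R_t)\,d\sigma_t .
\end{equation}
By \eqref{eq:identity} it is equivalent to $R(g_u)=R_t(1-\eta/u)^2$. Thus $\eta$ is a solution, and every positive solution satisfies $R(g_u)\ge0$ and \eqref{eq:conservation}. With $b=\partial_tH_1+H_1^2$, equation \eqref{eq:flow} becomes
\[
H_1\,\partial_tu=u^2\Delta u+bu-\eta R_tu^2 .
\]
This is parabolic, so a positive solution with initial value $u_0$ exists for a short time.

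Fix $T<\infty$ and consider the solution for as long as it exists in $[0,T]$. Choose a constant $C$ larger than $u_0$ and larger than $b/(\eta R_t)$ on $\hat\Sigma\times[0,T]$. At a first point where $u=C$, the left side of the equation would be non-negative and the right side negative. Hence $u<C$. It follows that $\partial_tu\ge H_1^{-1}u^2\Delta u-\Lambda u$ for a constant $\Lambda$, so $u\ge e^{-\Lambda t}\min u_0$ by the maximum principle. The equation is therefore uniformly parabolic on bounded time intervals. The Krylov--Safonov and Schauder estimates \cite{Lieberman} bound all derivatives of $u$ there, and the solution continues for all time.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $u$ be as in Proposition \ref{prop:existence}. If $\int(H_u-H_\eta)\,d\sigma_0>0$, then $H_u>(n-1)/t$ everywhere on $\hat\Sigma\times\{t\}$ for all large $t$.
\end{proposition}

\begin{proof}
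For large $t$ the curves $F(p,\cdot)$ are radial and $\eta=1$. We may thus identify $g_t$ with $t^2$ times the metric of the unit sphere $\Sph$, whose volume form we denote by $d\omega$. Then
\[
(H_u-H_\eta)\,d\sigma_t=(n-1)\,v\,d\omega,\qquad\text{where } v=t^{n-2}(u^{-1}-1).
\]
The average $\bar v$ of $v$ over $\Sph$ is a positive constant. Because $u^2\nabla v=-t^{n-2}\nabla u$, equation \eqref{eq:conservation} says that
\begin{equation}\label{eq:heat}
(n-1)\,t\,\partial_tv=\div(u^2\nabla v)\qquad\text{on }\Sph .
\end{equation}
By the maximum principle, $v$ is bounded and $\ell(t)=\min v(\cdot,t)$ is non-decreasing. Since $n\ge3$, it follows that $u=(1+t^{2-n}v)^{-1}\to1$ uniformly. So \eqref{eq:heat} is uniformly parabolic in the time variable $\log t$.

For large $r$, the function $v-\ell(r)$ is a non-negative solution of the linear equation \eqref{eq:heat} on $\{t\ge r\}$. Moser's Harnack inequality \cite{Moser} gives a constant $C$, independent of $r$, such that
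\[
\bar v-\ell(r)\le\max v(\cdot,2r)-\ell(r)\le C\big(\ell(4r)-\ell(r)\big).
\]
The right side tends to zero as $r\to\infty$, because $\ell$ is monotone and bounded. Hence $\ell(r)>0$ for large $r$, which is the assertion.
\end{proof}

\section{Proof of the inequality in Theorem \ref{thm:main}}\label{sec:inequality}

Fix a boundary component $\Sigma=\Sigma_i$ and identify it with $\hat\Sigma=\hat\Sigma_i$. Of the other components we will use only that they are mean convex.

Suppose that \eqref{eq:main} fails, and choose $\theta\in(0,1)$ with $\theta\int_\Sigma H>\int_\Sigma\hat H$. Apply Proposition \ref{prop:existence} with $u_0=\eta\hat H/(\theta H)$, so that $H_u=\theta H$ at $t=0$. By Proposition \ref{prop:pointwise}, some leaf $\Sigma\times\{r\}$ is a round sphere of radius $r$ on which $H_u>(n-1)/r$. Consider the three compact manifolds
\[
(\Omega,g),\qquad W=(\Sigma\times[0,r],\,g_u),\qquad V=(\R^n/3r\mathbb{Z}^n)\setminus B_r(0),
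\]
the last with its flat metric. All three have non-negative scalar curvature. Attach $W$ to $\Omega$ along $\Sigma\times\{0\}$ and to $V$ along $\Sigma\times\{r\}$. The sums of the outward mean curvatures along these two hypersurfaces are
\[
H-\theta H>0\qquad\text{and}\qquad H_u-\frac{n-1}{r}>0 .
\]

Put $a=\frac{4(n-1)}{n-2}$. Recall that for any metric $k$ and any $\phi>0$, the metric $\tilde k=\phi^{4/(n-2)}k$ satisfies
\begin{equation}\label{eq:conformal}
R(\tilde k)=\phi^{-\frac{n+2}{n-2}}\big(-a\Delta_k\phi+R(k)\phi\big),\qquad
H_{\tilde k}=\phi^{-\frac n{n-2}}\big(H_k\,\phi+\tfrac a2\,\partial_\nu\phi\big).
\end{equation}
On each of the three pieces take $\phi=1+\varepsilon w$, where $\Delta_k w=-1$ and $w=0$ on the boundary. For small $\varepsilon>0$ this makes the scalar curvature positive, and it preserves the boundary metrics and all the strict inequalities for mean curvatures. By Theorem \ref{thm:gluing}, the manifold $\Omega\cup W\cup V$ has a metric of positive scalar curvature whose boundary is empty or mean convex. In the second case we double it and apply Theorem \ref{thm:gluing} again.

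We obtain a closed connected manifold $M$ of positive scalar curvature that contains a copy of $V$. If $M$ is not orientable, we replace it by its orientation cover, which also contains a copy of $V$. Then $M=T^n\#X$, where $X$ arises from $M$ by exchanging that copy for a ball. If $\Omega$ is spin, so is $X$, since doubling and gluing along the simply connected $\Sph$ preserve the spin condition. This contradicts Theorem \ref{thm:torus} and proves \eqref{eq:main}. \qed

\section{Equality case in Theorem \ref{thm:main}}\label{sec:equality}

We continue to identify $\Sigma=\Sigma_i$ with $\hat\Sigma$. Let $\gamma$ be their common metric, and let $A$ and $\hat A$ be their second fundamental forms in $\Omega$ and in $\R^n$. The argument rests on two lemmas. The variation in the first goes back to Schoen and Yau \cite{SYmass}; see \cite{MST, EMW, MM} for related conformal arguments on compact manifolds.

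\begin{lemma}\label{lem:ricci}
If equality holds in \eqref{eq:main} for $\Sigma$, then $\partial\Omega=\Sigma$ and $\Ric(g)=0$.
\end{lemma}

\begin{proof}
By Section \ref{sec:inequality}, $g$ maximizes $\int_\Sigma H$ among the metrics on $\Omega$ that have $R\ge0$, have mean convex boundary, and induce $\gamma$ on $\Sigma$.

Suppose that $\partial\Omega\ne\Sigma$. Let $w$ be the harmonic function with $w=0$ on $\Sigma$ and $w=-1$ on $\partial\Omega\setminus\Sigma$. The Hopf lemma gives $\partial_\nu w>0$ on $\Sigma$. By \eqref{eq:conformal}, for small $\varepsilon>0$ the metric $(1+\varepsilon w)^{4/(n-2)}g$ is a competitor with larger mean curvature on $\Sigma$. This is impossible, so $\partial\Omega=\Sigma$.

Now let $h$ be a symmetric $2$-tensor with compact support in the interior of $\Omega$, put $k_s=g+sh$, and solve
\[
a\Delta_{k_s}\phi_s=\big(R(k_s)-R(g)\big)\phi_s\ \text{ in }\Omega,\qquad\phi_s=1\ \text{ on }\Sigma .
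\]
The Dirichlet Laplacian of $g$ is invertible, so for small $|s|$ there is a unique smooth solution, and $\phi_s=1+O(s)$ in $C^{2,\alpha}$. By \eqref{eq:conformal}, the metric $\phi_s^{4/(n-2)}k_s$ has scalar curvature $\phi_s^{-4/(n-2)}R(g)\ge0$ and mean curvature $H+\frac a2\partial_\nu\phi_s>0$. It is thus a competitor, and
\[
0\ge a\int_\Sigma\partial_\nu\phi_s\,d\sigma=\int_\Omega\big(R(k_s)-R(g)\big)\phi_s\,dv_{k_s}
=-s\int_\Omega\langle\Ric(g),h\rangle\,dv_g+O(s^2).
\]
Here we used $\frac d{ds}\big|_{s=0}R(k_s)=-\Delta_g\tr h+\div\div h-\langle\Ric(g),h\rangle$. As $h$ and the sign of $s$ are arbitrary, $\Ric(g)=0$.
\end{proof}

The second lemma is Herglotz's argument for the rigidity of ovaloids \cite{Herglotz}, which Guan and Shen \cite{GuanShen} extended to star-shaped hypersurfaces of positive scalar curvature. It uses only the traced Gauss and Codazzi equations, so it applies in a Ricci flat manifold.

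\begin{lemma}\label{lem:herglotz}
If $\Ric(g)=0$, then $\int_\Sigma H\ge\int_\Sigma\hat H$, and equality implies $A=\hat A$.
\end{lemma}

\begin{proof}
The Gauss and Codazzi equations give
\[
H^2-|A|^2=R(\gamma)=\hat H^2-|\hat A|^2,\qquad
\div(H\gamma-A)=0=\div(\hat H\gamma-\hat A).
\]
Let $x$ be the position vector of $\hat\Sigma\subset\R^n$ and $p=\langle x,\nu\rangle>0$ its support function. The Hessian of $\frac12|x|^2$ on $(\Sigma,\gamma)$ is $\gamma-p\hat A$. Pairing it with the two divergence free tensors and integrating, we find
\[
(n-2)\int_\Sigma H=\int_\Sigma p\,\big(H\hat H-\langle A,\hat A\rangle\big),\qquad
(n-2)\int_\Sigma\hat H=\int_\Sigma p\,R(\gamma).
\]
The vectors $(A,\sqrt{R(\gamma)})$ and $(\hat A,\sqrt{R(\gamma)})$ have lengths $H$ and $\hat H$. So the Cauchy--Schwarz inequality gives $H\hat H-\langle A,\hat A\rangle\ge R(\gamma)$, which proves the first claim. If the integrals are equal, the two vectors are proportional at every point. Their last entries are equal and non-zero, so $A=\hat A$.
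\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. If $(\Omega,g)$ is isometric to a domain in $\R^n$, then Lemma \ref{lem:herglotz} shows that \eqref{eq:main} is an equality.

Conversely, suppose that equality holds for $\Sigma$. By the two lemmas, $\partial\Omega=\Sigma$, $\Ric(g)=0$, and $A=\hat A$. Glue $\Omega$ to the Euclidean exterior $E$ of $\hat\Sigma$, using the signed distance $r$ from $\Sigma$ as a coordinate. On both sides the metric has the form $dr^2+\gamma_r$, and Ricci flatness gives
\[
\gamma_r''=2\Ric(\gamma_r)+\gamma_r'\gamma_r^{-1}\gamma_r'-\tfrac12(\tr_{\gamma_r}\gamma_r')\,\gamma_r' .
\]
The one-sided values of $\gamma_r$ and $\gamma_r'$ agree at $r=0$. By this equation, so do those of all higher derivatives. Hence $\Omega\cup E$ is a smooth complete Ricci flat manifold. Outside a compact set it coincides with $\R^n$, so its asymptotic volume ratio is $1$. By the Bishop--Gromov theorem it is isometric to $\R^n$, and $\Omega$ is a domain in it. \qed

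\begin{remark}
The hypothesis that $n\le7$ or that $\Omega$ is spin was used only to quote Theorem \ref{thm:torus}. Given the version of that theorem in all dimensions in the recent preprint \cite{BiZhu}, the same proof removes this hypothesis.
\end{remark}

\section{An explicit foliation}\label{sec:foliation}

It remains to prove Proposition \ref{prop:foliation}. Call a symmetric bilinear form $B$ on a hyperplane of $\R^n$ \emph{admissible} if $\tr B>|B|$, where $|B|$ is the Hilbert--Schmidt norm. By the Gauss equation, a hypersurface has positive mean and scalar curvature exactly when its second fundamental form is admissible. By the triangle inequality, the admissible forms are an open convex cone, and adding a positive semidefinite form preserves admissibility. Since $n-1\ge2$, positive definite forms are admissible.

Call a function \emph{admissible} if, at every point, its Hessian is admissible on \emph{every} hyperplane. Its regular level sets then have positive mean and scalar curvature with respect to the direction of the gradient.

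Let $\mu$ be the smooth function on $\R^n\setminus\{0\}$ that is positively homogeneous of degree one and equals $1$ on $\hat\Sigma$. The next lemma is a form of Xiao's observation \cite[Section 3]{Xiao} that high powers of $\mu$ are subsolutions of Hessian equations; compare also \cite{CNS}.

\begin{lemma}\label{lem:power}
The function $\mu^N$ is admissible for large $N$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to consider points $x\in\hat\Sigma$. There we have $D^2\mu^N=NB_{N-1}$, where
\[
B_s=D^2\mu+s\,d\mu\otimes d\mu .
\]
The pairs $(x,P)$, with $x\in\hat\Sigma$ and $P$ a linear hyperplane, form a compact space. The subset on which $B_s|_P$ is admissible is open and increases with $s$. So it is enough to find a suitable $s$ for each fixed pair.

If $P=T_x\hat\Sigma$, then $B_s|_P=|\nabla\mu|\hat A$ is admissible for every $s$. Otherwise $\xi=d\mu|_P$ is non-zero, with kernel $L=P\cap T_x\hat\Sigma$. Let $e$ be a unit normal of $L$ in $T_x\hat\Sigma$. Then
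\[
\tr(B_0|_L)=|\nabla\mu|\big(\hat H-\hat A(e,e)\big)\ge|\nabla\mu|\big(\hat H-|\hat A|\big)>0 .
\]
Consequently both
\begin{align*}
\tr(B_s|_P)&=\tr(B_0|_P)+s|\xi|^2\qquad\text{and}\\
\big(\tr(B_s|_P)\big)^2-\big|B_s|_P\big|^2&=\big(\tr(B_0|_P)\big)^2-\big|B_0|_P\big|^2+2s|\xi|^2\tr(B_0|_L)
\end{align*}
are positive for large $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:foliation}]
Fix $N\ge1$ as in Lemma \ref{lem:power}. Set $f_1=\mu^N$ and $f_2=|x|^{N+1}-c$, with $c$ so large that $f_2<0$ on $\hat\Sigma$. Both functions are admissible on $\R^n\setminus\{0\}$ and have positive radial derivative. Let $\psi$ be a smooth convex function on $\R$ with $\psi(s)=\max(s,0)$ for $|s|\ge1$, and form the regularized maximum
\[
f=f_2+\psi(f_1-f_2).
\]
Then $f=f_1$ near $\hat\Sigma$, and $f=f_2$ for large $|x|$. Moreover $0\le\psi'\le1$, and
\begin{align*}
df&=\psi'\,df_1+(1-\psi')\,df_2,\\
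D^2f&=\psi'\,D^2f_1+(1-\psi')\,D^2f_2+\psi''\,d(f_1-f_2)\otimes d(f_1-f_2).
\end{align*}
So $f$ is admissible and has positive radial derivative. It follows that $\hat\Sigma=\{f=1\}$, that $E=\{f\ge1\}$, and that the level sets of $f$ in $E$ are compact regular hypersurfaces of positive mean and scalar curvature.

Choose a diffeomorphism $\lambda:[0,\infty)\to[1,\infty)$ with $\lambda(t)=t^{N+1}-c$ for large $t$. Define $F(p,t)$ to be the point where the gradient line of $f$ through $p\in\hat\Sigma$ meets $\{f=\lambda(t)\}$. This map has all the required properties, with $\eta=\lambda'/|\nabla f|$.
\end{proof}

\end{document}
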